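\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{facts}[thm]{Facts}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\newcommand{\be}{\begin{enumerate}[(1)]}
\newcommand{\ee}{\end{enumerate}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
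\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Pb}{\cP_\bullet}
\newcommand{\Qb}{\cQ_\bullet}
\newcommand{\ketbra}[2]{|#1\rangle\langle #2|}

\begin{document}

\title{$C^*$-algebras from planar algebras revisited:\\
{\large short proofs on Fock space}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hartglass and Penneys associated to a planar algebra a Hilbert bimodule and its Pimsner-Toeplitz, Cuntz-Pimsner, and free semicircular $C^*$-algebras, and proved that the construction is functorial.
We give a short proof of their theorem: the operators involved are infinite matrices over the planar algebra, and a homomorphism of planar algebras may be applied entry by entry.
No universal property, uniqueness theorem, or simplicity theorem is needed.
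We also give direct proofs of their results on free graph algebras, using a product of plane rotations for the $KK$-equivalence and the trace of a commutator for the embedding into the Cuntz-Krieger algebra.
\end{abstract}

\section{Introduction}

Jones' planar algebras \cite{Jon} describe the standard invariant of a finite index subfactor in terms of diagrams.
Popa showed that every abstract standard invariant comes from a subfactor \cite{Pop}, and Guionnet, Jones, and Shlyakhtenko recast this theorem in planar terms by means of free probability \cite{GJS}.
In \cite{HP}, Hartglass and Penneys placed the latter construction within Pimsner's theory of Fock modules \cite{Pim}.

To a (sub)factor planar algebra $\Pb$ they attach a $C^*$-algebra $\cB(\Pb)$ and a Hilbert bimodule $\cX(\Pb)$ over it.
The Fock space $\cF(\Pb)$ carries a Pimsner-Toeplitz algebra $\cT(\Pb)$, which has a Cuntz-Pimsner quotient $\cO(\Pb)$ and a semicircular subalgebra $\cS(\Pb)$.
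Their main theorem \cite[Theorem A]{HP} says that all of this is functorial.
We state it in the precise form of \cite[Subsection 4.4]{HP}.

\begin{thmalpha}\label{thm:A}
A homomorphism $i:\Qb\to\Pb$ of (sub)factor planar algebras induces isometric bimodule maps $i_\cX:\cX(\Qb)\to\cX(\Pb)$ and $i_\cF:\cF(\Qb)\to\cF(\Pb)$, and injective $*$-homomorphisms $i_\cA:\cA(\Qb)\to\cA(\Pb)$ for $\cA\in\{\cB,\cT,\cO,\cS\}$.
The map $i_\cT$ is uniquely determined by
$$
i_\cT(b)=i_\cB(b)\quad\text{and}\quad i_\cT(L_+(\xi))=L_+(i_\cX(\xi))
\qquad (b\in\cB(\Qb),\ \xi\in\cX(\Qb)),
$$
and $i_\cS$ and $i_\cO$ are obtained from it by restricting and by passing to the quotient.
All of these maps respect identities and composition.
\end{thmalpha}

The proof in \cite{HP} obtains $i_\cT$ from the universal property of the Toeplitz algebra.
To see that $i_\cO$ is injective, it identifies $\cO(\Qb)$ with a stabilized graph algebra, which is simple when the modulus satisfies $\delta>1$.
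One can instead appeal to general functoriality results, such as that of Kaliszewski, Quigg, and Robertson \cite[Section 3]{KQR}.
These rest on the universal property of the Cuntz-Pimsner algebra and on the gauge-invariant uniqueness theorem.

Our proof uses none of these results.
After bending strings, an operator on $\cF(\Pb)$ is an infinite matrix with entries in $\Pb$.
Its finite corners lie in finite dimensional $C^*$-algebras, and they determine its norm.
Applying $i$ to each entry is therefore isometric, and for the same reason it detects compactness.
The closest earlier viewpoint known to us is that of Doplicher-Roberts \cite{DR} and Kwa\'sniewski \cite{Kwa}, who build such algebras explicitly from a $C^*$-category and the operation of tensoring with an identity morphism.

The second theorem of \cite{HP} concerns the free graph algebra $\cS(\Lambda,\mu)$ of a weighted undirected graph.
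It is a subalgebra of the Toeplitz-Cuntz-Krieger algebra $\cT_{\vec\Lambda}$, which acts on a Fock module $\cF_\Lambda$.
For a vertex $\alpha$, put
$$
d(\alpha)=\frac{1}{\mu(\alpha)}\sum_{s(e)=\alpha}\mu(t(e))\in[0,\infty],
$$
where the sum is over the edges leaving $\alpha$.
The following is \cite[Theorem B]{HP}, in the precise form of \cite[Subsection 5.3]{HP}.

\begin{thmalpha}\label{thm:B}
Let $\Lambda$ be a countable undirected graph with vertex set $V$, and let $\mu:V\to(0,\infty)$.
\be
\item
The inclusion $C_0(V)\hookrightarrow\cS(\Lambda,\mu)$ is a $KK$-equivalence.
In particular, $K_0(\cS(\Lambda,\mu))$ is free abelian on the vertex projections, and $K_1(\cS(\Lambda,\mu))=(0)$.
\item
If $d(\alpha)\geq 1$ for every $\alpha$, then $\cS(\Lambda,\mu)\cap\cK(\cF_\Lambda)=(0)$.
Hence the quotient map $\cT_{\vec\Lambda}\to\cO_{\vec\Lambda}$ is injective on $\cS(\Lambda,\mu)$.
\item
If $d(\alpha)<1$ for some vertex $\alpha$ meeting finitely many edges, then $\cS(\Lambda,\mu)\cap\cK(\cF_\Lambda)\neq(0)$.
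\ee
\end{thmalpha}

The Frobenius-Perron weighting on a principal graph has $d\equiv\delta\geq1$, so it falls under (2).

In \cite{HP}, part (1) is deduced from a theorem of Germain; see \cite{GU} for a published account.
Germain observed that the homotopy which Pimsner obtains from the universal property of the Toeplitz algebra restricts to the semicircular algebra (see \cite[Subsection 2.2]{Har15}).
We keep Pimsner's inverse class and his homotopy.
Our only change here is to produce the homotopy by conjugating with explicit unitaries, which removes the universal property and the reduction to finite graphs.

Parts (2) and (3) are proved in \cite{HP} through amalgamated free products, free Poisson laws, and the structure theorem for free graph von Neumann algebras \cite{Har13}.
The later analysis of ideals in \cite{Har15} also relies on structure theorems for free products.
We replace this theory by two short computations.
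The first takes the trace of a rank one commutator, a device familiar from work on Voiculescu's dual systems \cite{Voi,MSY}.
The second factors a graph analog of the cup element, whose description by a shift operator is due to Jones, Shlyakhtenko, and Walker \cite{JSW}.

\subsection{Outline}

Section \ref{sec:Background} lists the standard facts that we use.
In Section \ref{sec:Operator}, we construct the operator-valued system in matrix form and prove Theorem \ref{thm:A}.
Section \ref{sec:Graph}, which is independent of Section \ref{sec:Operator}, proves Theorem \ref{thm:B}.
From \cite{HP} we take only definitions.

\section{Background}\label{sec:Background}

\subsection{Hilbert modules and Cuntz pairs}

For a right Hilbert $D$-module $\cE$, we write $\cL(\cE)$ for the adjointable operators and $\cK(\cE)$ for the closed span of the operators $\ketbra{\xi}{\eta}:\zeta\mapsto\xi\langle\eta|\zeta\rangle$.
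Inner products are linear in the second variable.
If $D$ acts faithfully on a Hilbert space $H$, then $\cL(\cE)$ acts faithfully on $\cE\otimes_DH$ \cite[Chapter 4]{Lan}.

The rest of this subsection is needed only for part (1) of Theorem \ref{thm:B}.

\begin{defn}
Let $A,D$ be separable $C^*$-algebras and $\cE$ a countably generated Hilbert $D$-module.
A \underline{Cuntz pair} consists of $*$-homomorphisms $\phi,\psi:A\to\cL(\cE)$ with $\phi(a)-\psi(a)\in\cK(\cE)$ for all $a\in A$.
It defines a class $[\phi,\psi]\in KK(A,D)$.
\end{defn}

\begin{facts}[{\cite[Sections 17 and 18]{Bla}}]\label{facts:KK}
\mbox{}
\be
\item
If $(\phi_\theta,\psi)$ is a Cuntz pair for each $\theta$ in an interval, and $\theta\mapsto\phi_\theta(a)$ is norm continuous for each $a$, then $[\phi_\theta,\psi]$ is independent of $\theta$.
\item
For $*$-homomorphisms $g:A'\to A$ and $h:D\to D'$, we have $[g]\otimes_A[\phi,\psi]=[\phi g,\psi g]$ and $[\phi,\psi]\otimes_D[h]=[\phi\otimes1,\psi\otimes1]$, where the last pair acts on $\cE\otimes_hD'$.
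\item
Suppose $A=D$ and $\cE=D\oplus\cE'$. If $m$ is left multiplication on $D$ and $\psi':D\to\cL(\cE')$ is a $*$-homomorphism, then $[m\oplus\psi',0\oplus\psi']=1_D$.
\ee
\end{facts}

\subsection{Planar algebras}\label{sec:PA}

A \underline{factor planar algebra} is a spherical planar $*$-algebra $\Pb=(\cP_n)_{n\geq0}$ with finite dimensional box spaces, with $\cP_0=\C$, and with positive definite inner product tangles \cite[Subsection 2.4]{HP}.
A closed loop has value $\delta$.
A \underline{homomorphism} $i:\Qb\to\Pb$ is a family of linear maps commuting with $*$ and with all tangles.
It is the identity on $0$-boxes, so it preserves inner products and is injective.

\begin{nota}
Let $\cP_{l,n,r}$ be a copy of $\cP_{l+n+r}$, drawn with $l$ strings on the left, $n$ on top, $r$ on the right, and the marked region below.
Put $\cP_{l,r}=\cP_{l,0,r}$.
\be
\item
For $x\in\cP_{l,n,r}$ and $y\in\cP_{l',m,r'}$, let $x\wedge y\in\cP_{l,n+m,r'}$ be obtained by joining the right strings of $x$ to the left strings of $y$. It is $0$ if $r\neq l'$. When $n=m=0$, we write $xy$.
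\item
The involution of $\Pb$, drawn as a left-right reflection, gives $\dagger:\cP_{l,n,r}\to\cP_{r,n,l}$.
\item
The element $1_l\in\cP_{l,l}$ consists of $l$ horizontal strings.
The map $\Theta:\cP_{l,r}\to\cP_{l+1,r+1}$ adds a horizontal string on top. It preserves products and $\dagger$, and $\Theta(1_l)=1_{l+1}$.
\ee
\end{nota}

For $k_1,\dots,k_m\in\N=\{0,1,\dots\}$, the space of matrices $\bigoplus_{a,b}\cP_{k_a,k_b}$ is a finite dimensional $*$-algebra.
Closing up the strings of the diagonal entries gives a faithful positive trace, so it is a $C^*$-algebra.

\section{The operator-valued system}\label{sec:Operator}

We work with factor planar algebras until Subsection \ref{sec:Shaded}.

\subsection{Fock space as a space of columns}

\begin{defn}
The \underline{ground algebra} $\cB=\cB(\Pb)$ is the $C^*$-inductive limit of the algebras $\bigoplus_{l,r\leq N}\cP_{l,r}$.
Thus $1_l\cB1_r=\cP_{l,r}$, and $\Theta$ extends to a $*$-endomorphism of $\cB$.

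For $x\in\cP_{l,n,r}$, let $\widetilde x\in\cP_{l+n,r}$ be the same box with its top strings bent to the left.
For $y\in\cP_{l',m,r'}$, the inner product of \cite{HP} joins the left and top strings of $y$ to the corresponding strings of the reflection of $x$. That is,
\begin{equation}\label{eq:inner}
\langle x|y\rangle_\cB=\delta_{l,l'}\,\delta_{n,m}\,(\widetilde x)^\dagger\,\widetilde y .
\end{equation}
Let $\cX_n$ be the completion of $\bigoplus_{l,r\geq0}\cP_{l,n,r}$ for this inner product, with $\cB$ acting on both sides by $\wedge$.
Put $\cX=\cX(\Pb)=\cX_1$.
The \underline{Fock space} is $\cF=\cF(\Pb)=\bigoplus_{n\geq0}\cX_n$.
For $x\in\cP_{l,1,r}$, the \underline{creation operator} is $L_+(x)y=x\wedge y$.
\end{defn}

By \eqref{eq:inner}, bending identifies the right Hilbert $\cB$-module $\cF$ with a space of columns:
$$
\cF=\bigoplus_{u\in\N^2}1_{|u|}\cB,\qquad\text{where } |u|=l+n\text{ for }u=(l,n).
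$$
An adjointable map $1_k\cB\to1_j\cB$ is left multiplication by its value at $1_k$, which lies in $1_j\cB1_k=\cP_{j,k}$.
So each $a\in\cL(\cF)$ is determined by a matrix with entries $a_{uv}\in\cP_{|u|,|v|}$.

When $y$ has $m$ top strings, these pass over $x$ as $x\wedge y$ is bent.
Hence $\widetilde{x\wedge y}=\Theta^m(\widetilde x)\,\widetilde y$ whenever the side strings match.
For $b\in\cP_{l,r}$ and $x\in\cP_{l,1,r}$, the only nonzero entries of $b$ and $L_+(x)$ are therefore
\begin{equation}\label{eq:entries}
b_{(l,m),(r,m)}=\Theta^m(b)
\quad\text{and}\quad
L_+(x)_{(l,m+1),(r,m)}=\Theta^m(\widetilde x)
\qquad(m\geq0).
\end{equation}
These matrices have uniformly bounded entries and at most one nonzero entry in each row and column, so they are adjointable.
They show that $\cB$ acts faithfully and that $L_+(x)^*L_+(x')=\langle x|x'\rangle_\cB$.
Thus $L_+$ extends isometrically to $\cX$.

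\subsection{The Toeplitz, Cuntz-Pimsner, and semicircular algebras}

\begin{defn}
Let $\cT^\circ(\Pb)$ be the $*$-algebra generated by the operators in \eqref{eq:entries}.
The \underline{Pimsner-Toeplitz algebra} $\cT(\Pb)$ is its closure in $\cL(\cF)$.
Let $\cX_\R\subset\cX$ be the closure of the set of $\dagger$-fixed elements of $\bigoplus_{l,r}\cP_{l,1,r}$.
The \underline{semicircular algebra} $\cS(\Pb)$ is the $C^*$-algebra generated by $\cB$ and the operators $L_+(\xi)+L_+(\xi)^*$ for $\xi\in\cX_\R$.
\end{defn}

Let $q_N$ be the projection onto the finitely many summands of $\cF$ with $|u|\leq N$.

\begin{lem}\label{lem:corners}
\mbox{}
\be
\item
The finite dimensional $C^*$-algebra $q_N\cL(\cF)q_N=\bigoplus_{|u|,|v|\leq N}\cP_{|u|,|v|}$ is contained in both $\cK(\cF)$ and $\cT^\circ(\Pb)$.
\item
For $a\in\cL(\cF)$, we have $\|a\|=\sup_N\|q_Naq_N\|$. Moreover, $a\in\cK(\cF)$ if and only if $\|a-aq_N\|\to0$.
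\ee
\end{lem}

\begin{proof}
(1) Consider the matrix with a single entry $b$, in position $(u,v)$.
It is the rank one operator $\ketbra{b}{1_{|v|}}$, with the two vectors placed in the summands $u$ and $v$.

To see that it lies in $\cT^\circ(\Pb)$, let $c_l\in\cP_{l,1,l+1}$ be the element with $\widetilde{c_l}=1_{l+1}$.
By \eqref{eq:entries}, $L_+(c_l)$ carries each summand $(l+1,m)$ identically onto the summand $(l,m+1)$, and it kills all others.
So for $u=(l,n)$, the operator
$$
V_u=L_+(c_l)\cdots L_+(c_{l+n-1})\,\big(1_{l+n}-L_+(c_{l+n})L_+(c_{l+n})^*\big)
$$
carries the summand $(|u|,0)$ identically onto the summand $u$, and it kills all others.
Our matrix is $V_ubV_v^*$.

(2) We have $q_N\xi\to\xi$ for every $\xi\in\cF$.
This gives the norm formula, and it gives $\|a-aq_N\|\to0$ for rank one $a$, hence for compact $a$.
Conversely, each $aq_N$ is compact by (1).
\end{proof}

The lemma shows that $\cK(\cF)\subset\cT(\Pb)$, so the following definition makes sense.

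\begin{defn}
The \underline{Cuntz-Pimsner algebra} is $\cO(\Pb)=\cT(\Pb)/\cK(\cF)$.
\end{defn}

\begin{rems}
These two remarks match our definitions with the other descriptions in \cite{HP}. They are not used below.
\be
\item
The map $\cX\otimes_\cB\cX_n\to\cX_{n+1}$ given by $x\otimes y\mapsto L_+(x)y$ preserves inner products, and the operators $L_+(c_l)$ show that it is onto.
Hence $\cF$ is Pimsner's Fock module of $\cX$.
Also, each $b\in\cP_{l,r}$ acts on $\cX$ by a matrix with one entry, so $\cB$ acts compactly.
\item
For a finite sum $x\in\cX$, we have $\|x\|=\|\widetilde x\|$ and $\widetilde{x^\dagger}=\Theta\big((\widetilde x)^\dagger\big)\gamma$.
Here $\gamma=\sum_{l\leq N}\gamma_l$ for large $N$, and $\gamma_l\in\cP_{l+2,l}$ is $1_l$ together with an arc joining the two uppermost left endpoints.
As $\|\gamma\|^2=\delta$, the involution $\dagger$ extends continuously to $\cX$, and $\cX_\R$ is its set of fixed points.
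\ee
\end{rems}

\subsection{Functoriality}

\begin{proof}[Proof of Theorem \ref{thm:A}]
An injective $*$-homomorphism of finite dimensional $C^*$-algebras is isometric, so $i$ extends to an isometric $*$-homomorphism $i_\cB$.
Since $i$ commutes with $\wedge$, $\dagger$, and the inner product \eqref{eq:inner}, it extends to isometric bimodule maps $i_\cX$ and $i_\cF$, and $i_\cX$ preserves the real subspaces.

The matrices in $\cT^\circ(\Qb)$ have finitely many nonzero entries in each row and column.
Applying $i$ to each entry therefore respects sums, products, and adjoints.
By \eqref{eq:entries}, it sends $b$ to $i(b)$ and $L_+(x)$ to $L_+(i(x))$.
So it defines a $*$-homomorphism $i_\cT:\cT^\circ(\Qb)\to\cT^\circ(\Pb)$, and $i_\cT(q_N)=q_N$.
On the finite dimensional $C^*$-algebra $q_N\cL(\cF(\Qb))q_N$ this map is injective, hence isometric.
By Lemma \ref{lem:corners},
$$
\|i_\cT(a)\|=\sup_N\|i_\cT(q_Naq_N)\|=\sup_N\|q_Naq_N\|=\|a\| .
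$$
Thus $i_\cT$ extends to an isometric $*$-homomorphism $\cT(\Qb)\to\cT(\Pb)$.
It satisfies the stated formulas by continuity, and these determine it.
They also show that it maps $\cS(\Qb)$ into $\cS(\Pb)$.

For every $a\in\cT(\Qb)$, we now have
$$
\|i_\cT(a)-i_\cT(a)q_N\|=\|a-aq_N\| .
$$
By Lemma \ref{lem:corners}, $i_\cT(a)$ is compact if and only if $a$ is compact.
Hence $i_\cO$ is well defined and injective.

Finally, each induced map is given on a dense subspace by applying $i$ to boxes, so identities and compositions are preserved.
\end{proof}

\subsection{The shaded case}\label{sec:Shaded}

For a subfactor planar algebra, one fixes the shading of the marked region and takes $\cP_{l,n,r}$ to be the space of boxes with that shading and $l+n+r$ boundary points.
This space is zero when $l+n+r$ is odd.
The operations $\wedge$, $\dagger$, $\Theta$, and bending never change the shading of the bottom region.
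So everything above applies verbatim to each of the two shadings, which completes the proof of Theorem \ref{thm:A}.

\section{The free graph algebra}\label{sec:Graph}

\subsection{Operators on path space}

Let $\Lambda$ be a countable undirected graph, with loops and multiple edges allowed.
The directed graph $\vec\Lambda$ has two opposite edges $e,\bar e$ for each edge of $\Lambda$ that is not a loop, and a single edge $e=\bar e$ for each loop.
Below, $e$ and $f$ denote edges of $\vec\Lambda$.
A path is a vertex or a word $w=e_1\cdots e_n$ with $t(e_k)=s(e_{k+1})$, and $|w|$ is its length.

\begin{nota}
Let $H$ be the Hilbert space with the paths as orthonormal basis.
Let $p_\alpha$ be the projection onto the span of the paths starting at $\alpha$, and let $\Omega$ be the projection onto the span of the vertices.
Define $S_ew=ew$ and $R_ew=we$, where a concatenation that is not a path is $0$.
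\end{nota}

Evaluating on paths gives
\begin{gather}
S_e^*S_f=\delta_{e,f}\,p_{t(e)},
\qquad
p_\alpha=\ketbra{\alpha}{\alpha}+\sum_{s(e)=\alpha}S_eS_e^*,\label{eq:TCK}\\
[R_f,p_\alpha]=[R_f,S_e]=0,
\qquad
[R_f^*,S_e]=\delta_{e,f}\,\ketbra{s(e)}{t(e)},\label{eq:comm}
\end{gather}
where infinite sums converge strongly.

The $p_\alpha$ generate $\cC=C_0(V)$.
The Toeplitz-Cuntz-Krieger algebra $\cT_{\vec\Lambda}$ is generated by $\cC$ and the $S_e$.
Let $H_\beta$ be the closed span of the paths ending at $\beta$.
The Fock module $\cF_\Lambda$ of the graph is the Hilbert $\cC$-module whose fiber at $\beta$ is $H_\beta$.
Thus
$$
\cL(\cF_\Lambda)=\prod_\beta B(H_\beta)\subset B(H),
$$
and $\cK(\cF_\Lambda)$ consists of those elements of $\cL(\cF_\Lambda)$ that are compact on $H$.
The Cuntz-Krieger algebra $\cO_{\vec\Lambda}$ is the quotient of $\cT_{\vec\Lambda}$ by the ideal generated by the projections $\ketbra{\alpha}{\alpha}$, where $\alpha$ emits a finite nonzero number of edges.
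This ideal lies in $\cK(\cF_\Lambda)$.

\begin{defn}
Put $a_e=\big(\mu(s(e))/\mu(t(e))\big)^{1/4}$, so that $a_{\bar e}=a_e^{-1}$ and $d(\alpha)=\sum_{s(e)=\alpha}a_e^{-4}$.
Let
$$
X_e=a_eS_e+a_e^{-1}S_{\bar e}^*,\qquad\text{so that }X_e^*=X_{\bar e}.
$$
The \underline{free graph algebra} $\cS=\cS(\Lambda,\mu)$ is the $C^*$-algebra generated by $\cC$ and the $X_e$.
\end{defn}

The generators used in \cite{HP} are $X_e$ for a loop and $X_e+X_{\bar e}$ otherwise.
Cutting down by vertex projections shows that they give the same algebra.

\subsection{The $KK$-equivalence}

\begin{proof}[Proof of Theorem \ref{thm:B}\,(1)]
Let $\iota:\cC\to\cS$ be the inclusion.

\medskip\noindent\underline{Step 1: Pimsner's class.}
Each $R_f$ is a partial isometry from $H_{s(f)}$ into $H_{t(f)}$, and the range projections of the $R_f$ are orthogonal with sum $1-\Omega$.
Hence
$$
\psi(x)=\sum_fR_fxR_f^*
$$
is a $*$-endomorphism of $\cL(\cF_\Lambda)$, and its image vanishes on the vertices.
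If $x$ is $p_\alpha$ or $S_e$, then $\psi(x)=x(1-\Omega)$ by \eqref{eq:comm}, and $x\Omega$ has rank one.
It follows that $x-\psi(x)\in\cK(\cF_\Lambda)$ for all $x\in\cT_{\vec\Lambda}$.
Let $\kappa=[\id,\psi]\in KK(\cS,\cC)$.
Since $\Omega\cF_\Lambda=\cC$, Facts \ref{facts:KK} give $[\iota]\otimes_\cS\kappa=1_\cC$.

For the other product, let $\cE=\cF_\Lambda\otimes_\cC\cS$, and define $\lambda:\cL(\cF_\Lambda)\to\cL(\cE)$ by $\lambda(x)=x\otimes1$.
For paths $u,v$ ending at $\beta$, we have $\lambda(\ketbra{u}{v})=\ketbra{u\otimes p_\beta}{v\otimes p_\beta}$, so $\lambda$ preserves compactness.
The summand $\lambda(\Omega)\cE=\cC\otimes_\cC\cS$ is $\cS$.
Let $j:\cS\to\cK(\cE)$ be left multiplication on this summand, and zero on its complement.
By Facts \ref{facts:KK},
$$
\kappa\otimes_\cC[\iota]=[\lambda,\lambda\psi]
\qquad\text{and}\qquad
1_\cS=[j+\lambda\psi,\lambda\psi].
$$
It remains to connect these two Cuntz pairs.

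\medskip\noindent\underline{Step 2: the rotations.}
We regard $\cL(\cE)$ as an algebra of operators on $\cE\otimes_\cS H=\cF_\Lambda\otimes_\cC H$.
This space has the orthonormal basis of all $u\otimes v$, where $u,v$ are paths with $t(u)=s(v)$.
Write $u\otimes v=[w,k]$, where $w=uv$ and $k=|v|$.
For each path $w$, we identify the block spanned by $[w,0],\dots,[w,|w|]$ with the span of $\epsilon_0,\dots,\epsilon_{|w|}$ in $\ell^2(\N)$.
Then $\lambda(\Omega)$ is the projection onto the span of the vectors $[w,|w|]$, and
$$
\lambda(S_e)[w,k]=[ew,k],\qquad j(S_e)[w,k]=\delta_{k,|w|}\,[ew,k+1].
$$
Here the second formula extends $j$ to $\cT_{\vec\Lambda}$, acting on the copy $\cC\otimes_\cC H$ of $H$.

Fix $\theta\in[0,\pi/2]$.
Let $G_k$ be the rotation of $\ell^2(\N)$ in the plane of $\epsilon_{k-1},\epsilon_k$ with $G_k\epsilon_{k-1}=\cos\theta\,\epsilon_{k-1}+\sin\theta\,\epsilon_k$.
Let $U_\theta$ be the unitary that acts on the block of $w$ by $G_{|w|}\cdots G_2G_1$, and put
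$$
\rho_\theta(x)=U_\theta\,\lambda(x)\,U_\theta^* .
$$
This is a $*$-representation of $\cT_{\vec\Lambda}$.
Since $\lambda(p_\alpha)$ is a scalar on each block,
\begin{equation}\label{eq:vertex}
\rho_\theta(p_\alpha)=\lambda(p_\alpha)=\lambda\psi(p_\alpha)+j(p_\alpha).
\end{equation}
If $|w|=n$ and $ew$ is a path, then $\lambda(S_e)$ maps the block of $w$ to the block of $ew$ by inclusion.
So $\rho_\theta(S_e)$ maps it by
$$
(G_{n+1}G_n\cdots G_1)(G_n\cdots G_1)^{-1}=G_{n+1},
$$
which fixes $\epsilon_0,\dots,\epsilon_{n-1}$ and sends $\epsilon_n$ to $\cos\theta\,\epsilon_n+\sin\theta\,\epsilon_{n+1}$.
This says that
\begin{equation}\label{eq:edge}
\rho_\theta(x)=\lambda\psi(x)+\cos\theta\;\lambda\big(x-\psi(x)\big)+\sin\theta\;j(x)
\end{equation}
for $x=S_e$.
Both sides of \eqref{eq:edge} are linear in $x$ and commute with adjoints, so it also holds for $x=X_e$.

\medskip\noindent\underline{Step 3: the homotopy.}
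Consider the set of $x\in\cS$ for which $\theta\mapsto\rho_\theta(x)-\lambda\psi(x)$ is a norm continuous path in $\cK(\cE)$.
It is a $C^*$-subalgebra, because $\cK(\cE)$ is a closed ideal of $\cL(\cE)$ and each $\rho_\theta$ is a $*$-homomorphism.
By \eqref{eq:vertex} and \eqref{eq:edge}, it contains all $p_\alpha$ and $X_e$, so it equals $\cS$.
The same formulas give $\rho_0=\lambda$ and $\rho_{\pi/2}=j+\lambda\psi$ on the generators, and hence on $\cS$.
By Facts \ref{facts:KK}, $\kappa\otimes_\cC[\iota]=1_\cS$.
\end{proof}

\subsection{Compact operators in the free graph algebra}

As in \cite{HP}, we use the right-handed counterparts of the $X_e$,
$$
Y_f=a_f^{-1}R_f+a_fR_{\bar f}^* .
$$

\begin{lem}\label{lem:right}
Each $Y_f$ commutes with $\cS$. If $x\in\cS$ kills every vertex, then $x=0$.
\end{lem}

\begin{proof}
By \eqref{eq:comm} and its adjoint, $Y_f$ commutes with each $p_\alpha$, and
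$$
[Y_f,X_e]=a_fa_e[R_{\bar f}^*,S_e]+a_f^{-1}a_e^{-1}[R_f,S_{\bar e}^*]
=\delta_{\bar f,e}\big(\ketbra{s(e)}{t(e)}-\ketbra{s(e)}{t(e)}\big)=0 .
$$
So $\ker x$ is invariant under every $Y_f$.
As $wf=a_fY_fw-a_f^2R_{\bar f}^*w$, induction on length shows that $\ker x$ contains every path.
\end{proof}

\begin{lem}\label{lem:trace}
If $q\in\cS$ is a finite rank projection, then $qX_e=0$ for every edge $e$.
\end{lem}

\begin{proof}
Let $Y=Y_e+Y_{\bar e}$. Put $c=2$ if $e$ is a loop, and $c=a_e^{-1}$ otherwise.
Then
$$
[Y,S_e]=c\,\ketbra{s(e)}{t(e)},\qquad Y\,s(e)=c\,e,\qquad X_e\,t(e)=a_e\,e .
$$
The finite rank operator $k=X_e^*qY$ commutes with $Y$ by Lemma \ref{lem:right}.
Hence
$$
0=\Tr\big(k\,[Y,S_e]\big)=c\,\langle X_e\,t(e)\,|\,qY\,s(e)\rangle=c^2a_e\,\|qe\|^2 .
$$
Since $X_e$ sends each vertex to a multiple of $e$, the operator $qX_e\in\cS$ kills every vertex.
Now apply Lemma \ref{lem:right}.
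\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}\,(2)]
If $\cS$ contains a nonzero compact operator, then by functional calculus it contains a nonzero finite rank projection $q$.
Let $\zeta\in qH$.
By Lemma \ref{lem:trace}, $X_e^*\zeta=0$ for all $e$. That is, $S_e^*\zeta=-a_e^{-2}S_{\bar e}\zeta$.
For each vertex $\alpha$, \eqref{eq:TCK} now gives
$$
\|p_\alpha\zeta\|^2
=|\langle\alpha|\zeta\rangle|^2+\sum_{s(e)=\alpha}\|S_e^*\zeta\|^2
=|\langle\alpha|\zeta\rangle|^2+\sum_{s(e)=\alpha}a_e^{-4}\,\|p_\alpha\zeta\|^2 .
$$
As $\sum_{s(e)=\alpha}a_e^{-4}=d(\alpha)\geq1$, this forces $\langle\alpha|\zeta\rangle=0$.
So $q$ kills every vertex, and $q=0$ by Lemma \ref{lem:right}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}\,(3)]
We work on $p_\alpha H$. Consider the finite sums
$$
h=\sum_{s(e)=\alpha}a_e^{-2}X_eX_e^*\in\cS
\qquad\text{and}\qquad
W=\sum_{s(e)=\alpha}a_e^{-2}S_eS_{\bar e}.
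$$
By \eqref{eq:TCK}, $W^*W=d(\alpha)p_\alpha$.
Since $d(\alpha)<1$, the operator $Z=p_\alpha+W$ is invertible on $p_\alpha H$.
Note that $Z^*\alpha=\alpha$.
Expanding $X_eX_e^*=a_e^2S_eS_e^*+S_eS_{\bar e}+S_{\bar e}^*S_e^*+a_e^{-2}p_\alpha$ and summing, we get
$$
h=p_\alpha-\ketbra{\alpha}{\alpha}+W+W^*+W^*W=Z^*\big(p_\alpha-\ketbra{\alpha}{\alpha}\big)Z .
$$
Thus on $p_\alpha H$ the positive operator $h$ has closed range and one dimensional kernel, so $0$ is an isolated point of its spectrum.
The rank one projection onto this kernel therefore lies in $C^*(p_\alpha,h)\subset\cS$.
\end{proof}

\end{document}
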